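\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Exact results on antiferromagnetism and interlayer superfluidity\\
of dipolar fermions in bilayer optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a half-filled antiferromagnet can also be a superfluid is a basic question about correlated fermions. For dipolar fermions in a bilayer lattice, mean-field theory predicts such a state, with a nodal interlayer gap. We treat the same Hamiltonian without approximation. Suppose that the on-site repulsion exceeds the largest Fourier component of the interlayer attraction. We prove that, for any hopping, collinear N\'eel order is then the only way in which a periodic ground state can break the spin or particle-number symmetries. Condensates of pairs, excitons or larger clusters all cost an extensive energy, which rules out the predicted phase. The theorem holds for bipartite Hubbard models with any strictly positive definite, summable density interaction. Strict positivity cannot be dropped: at the threshold we construct exact ground states with both magnetic and interlayer pair order. Finally, at every filling and coupling, the gap function of an interlayer pair condensate in the dipolar bilayer has no nodes.
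\end{abstract}

\maketitle

Dipolar gases in layered optical lattices are a natural setting for the competition between magnetism and pairing. Dipoles normal to the layers repel within a layer and attract across layers, and the attraction can bind interlayer Cooper pairs~\cite{Pikovski,Potter}. Liu \textit{et al.}~\cite{Liu} studied a half-filled two-component bilayer in mean-field theory. They found that, above a critical dipole strength, an interlayer superfluid with a nodal gap coexists with N\'eel order. Related bilayers have been studied numerically~\cite{Vanhala,Huang}. Exact results mostly concern on-site interactions and rest on Lieb's spin-reflection positivity~\cite{Lieb,FL,KK}. A charge gap excludes superfluidity~\cite{TW}, and Grover~\cite{Grover} has proved such a gap at strong coupling, which on the square lattice means a repulsion above $19.3$ times the hopping. The closest work is that of Fauseweh~\cite{F1,F2}. He excluded two-particle long-range order in finite-volume ground states of the half-filled Hubbard model at every repulsion, and of the $t$-$J$-$U$ model. His proof uses the pseudospin SU(2) symmetry, so it does not cover intersite density interactions, as noted in Ref.~\cite{F2}.

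Here we determine which continuous symmetries can be broken when such interactions are present, and we find that the phase of Ref.~\cite{Liu} does not occur in the regime proposed there. The result goes beyond Refs.~\cite{F1,F2} in three ways. It allows several layers and long-range interactions. It covers order parameters made of any number of fermions, and it also classifies the magnetic order. And it applies to every periodic state of minimal energy \emph{density}, whereas those works treat states whose total excitation energy tends to zero. We share two ideas with Ref.~\cite{F1}: a state is compared with the positive part of its polar decomposition, and spins are quantized along the staggered moment. The new step is an instability argument. Weak dephasing of strength $\epsilon$ costs an energy of order $\epsilon$, but gains one of order $\sqrt\epsilon$ unless the two spin components are rigidly locked. Applied to the two layers instead, the same argument excludes gap nodes at every filling.

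\textit{Effective model ---}
The model of Ref.~\cite{Liu} has two square lattices $s=1,2$ of spacing $a$, a distance $\lambda$ apart, with no tunneling between them. Put $q_{is}=n_{i\uparrow s}+n_{i\downarrow s}-1$. Up to a constant and a multiple of the particle number,
\begin{align}
H={}&-t\sum_{\langle ij\rangle,\sigma,s}(c^\dagger_{i\sigma s}c_{j\sigma s}+{\rm h.c.})
+\frac g2\sum_{i,s}q_{is}^2\nonumber\\
&-\sum_{i,j}W_{i-j}\,q_{i1}q_{j2},
\label{H}
\end{align}
where $t\neq0$ and $W_{\bf r}=d^2(2\lambda^2-r^2)/(r^2+\lambda^2)^{5/2}$. Since $W_{\bf r}=d^2\partial_\lambda^2(r^2+\lambda^2)^{-1/2}$, Poisson summation over reciprocal vectors ${\bf G}$ gives
\begin{equation}
\hat W({\bf k})=\frac{2\pi d^2}{a^2}\sum_{\bf G}|{\bf k}+{\bf G}|\,e^{-\lambda|{\bf k}+{\bf G}|}>0 .
\label{W}
\end{equation}
Let $w_->0$ and $w_+$ be the minimum and maximum of $\hat W$. The condition for our main result is
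\begin{equation}
g>w_+ .
\label{cond}
\end{equation}
From $\hat W(0)>0$ we get $w_+\le\sum|W_{\bf r}|<2\sum_{r<\sqrt2\lambda}W_{\bf r}$. For $\lambda\le a$ this is at most $(2+1/\sqrt2)W_0$. The nodal superfluid displayed in Ref.~\cite{Liu} has $\lambda=a$, $d^2=3ta^3$ and $g=20t$. There $w_+<16.3t$, so (\ref{cond}) holds.

We work with the more general Hamiltonian
\begin{equation}
H=-\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}
+\frac12\sum_{x,y}U_{xy}q_xq_y
\label{Hgen}
\end{equation}
on a periodic lattice in any dimension. The matrices $t_{xy}$ and $U_{xy}$ are real, symmetric and periodic. The hopping has finite range and joins sites with opposite sublattice signs $\eta_x=\pm1$. Its graph has finitely many connected components, called layers. The unit cell is chosen so that the translations $\tau_z$ preserve $\eta$ and each layer. We assume that $\sum_y|U_{xy}|<\infty$ and that, as a matrix,
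\begin{equation}
U\ge u>0 .
\label{pos}
\end{equation}
For Eq.~(\ref{H}), $u=g-w_+$. The Hamiltonian has an independent U(2) symmetry in each layer.

A \emph{ground state} will mean a state of the infinite lattice, periodic with any period, that minimizes the energy per site. This includes translation-averaged limits of finite-volume ground states, with or without a vanishing symmetry-breaking field. A \emph{pure phase} is an extreme point of the ground states with a given period. We use the standard facts~\cite{BR} that periodic states vanish on odd operators, that each ground state is an average of pure phases, and that a pure phase $\nu$ satisfies
\begin{equation}
\Av_z\,\nu(O\,\tau_zO')=\nu(O)\,\nu(O')
\label{erg}
\end{equation}
for even local $O,O'$. Here $\Av_z$ is the mean over the period lattice.

Ground states also obey
\begin{equation}
\nu([H,O])=0
\label{stat}
\end{equation}
for local $O$. Indeed, for even Hermitian $O$, apply $e^{i\epsilon O}$ on a periodic array of disjoint translates. The energy density must be stationary at $\epsilon=0$.

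\smallskip
\noindent\textbf{Theorem 1.} \emph{Assume (\ref{pos}).}

\emph{(a) In each pure phase $\nu(q_x)=0$, and each layer $s$ has a unit vector ${\bf e}_s$ such that $\nu({\bf S}_x)=\eta_xm_x{\bf e}_s$ with $m_x\ge0$. The state is invariant under phase rotations of layer $s$ and under its spin rotations about ${\bf e}_s$. If all $m_x$ in that layer vanish, it is invariant under the whole U(2) of the layer.}

\emph{(b) Let $O$ be an even local operator that changes the particle numbers of the layers by definite amounts, not all zero. In every ground state}
\begin{equation}
\Av_z\,|\nu(O^\dagger\tau_zO)|=0 .
\label{noLRO}
\end{equation}

\emph{(c) For such $O$ and any $\delta>0$ there is $c>0$ with the following property. On a large torus of $\mathcal V$ cells, any state with}
\begin{equation}
\Big\langle\Big|\frac1{\mathcal V}\sum_ze^{ik\cdot z}\tau_zO\Big|^2\Big\rangle\ge\delta
\label{LRO}
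\end{equation}
\emph{for some allowed momentum $k$ has energy at least $c\mathcal V$ above that of the half-filled ground state.}
\smallskip

Here $|X|^2=X^\dagger X$, and $U$ is periodized on the torus. The next three sections prove the theorem.

\textit{Locking of the two components ---}
Let $\cA$ be the algebra of local polynomials in spinless fermions $b_x,b_x^\dagger$, and put $n_x=b_x^\dagger b_x$. A bar conjugates coefficients. For $A,B\in\cA$ of the same parity $\kappa\in\{0,1\}$ define
\begin{equation}
A\otimes\bar B=i^{\kappa}A(b_x\to c_{x\uparrow})\,\bar B(b_x\to i\eta_xc^\dagger_{x\downarrow}).
\label{tensor}
\end{equation}
The factor $i^\kappa$ makes products and adjoints those of an ordinary tensor product. Even states are extended by zero to factors of unequal parity. One finds
\begin{equation}
q_x=n_x\otimes1-1\otimes n_x,\qquad \eta_xS^-_x=b_x\otimes\bar b_x,
\end{equation}
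and
\begin{equation}
H=H_0\otimes1+1\otimes\bar H_0-\sum_{x,y}U_{xy}\,n_x\otimes n_y .
\label{RP}
\end{equation}
Here $H_0$ is the hopping term $K$ plus a summable interaction among the $n_x$. The antilinear automorphism $\theta(A\otimes\bar B)=B\otimes\bar A$ preserves $H$. A state $\nu$ has the marginals $\rho(A)=\nu(A\otimes1)$ and $\rho'(A)=\nu(1\otimes\bar A)^*$. They are exchanged in the reflected state $(\nu\circ\theta)^*$.

We recall the canonical purification $\hat\rho$ of $\rho$~\cite{Woronowicz}. In a box $\Lambda$, let $A\otimes\bar B$ act on matrices by $C\mapsto ACB^\dagger$. The expectation in the vector $C=\rho_\Lambda^{1/2}$ is the positive form
\begin{equation*}
\beta_\Lambda(A,B)=\Tr\rho_\Lambda^{1/2}A\rho_\Lambda^{1/2}B^\dagger .
\end{equation*}
We write $\beta(A)$ for $\beta(A,A)$. There is a variational formula~\cite{PW},
\begin{align}
\beta_\Lambda(A)&=\frac1\pi\int_0^\infty\frac{dv}{\sqrt v}\,\varphi_\Lambda(v),\label{var}\\
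\varphi_\Lambda(v)&=\inf_{X}\big[\rho(|A-X|^2)+v^{-1}\rho(XX^\dagger)\big],\nonumber
\end{align}
with $X$ supported in $\Lambda$. To check it, diagonalize $\rho_\Lambda$, with eigenvalues $r_i$, and minimize entry by entry:
\begin{equation}
\varphi_\Lambda(v)=\sum_{i,j}|A_{ij}|^2\frac{r_ir_j}{r_i+vr_j}.
\label{phi}
\end{equation}
As $\Lambda$ grows, $\varphi_\Lambda$ and $\beta_\Lambda(A)$ decrease to limits $\varphi_\rho$ and $\beta_\rho(A)$, given by (\ref{var}) with $X$ ranging over $\cA$. Thus $\hat\rho(A\otimes\bar B)=\beta_\rho(A,B)$ defines an even periodic state with both marginals equal to $\rho$. The formula also shows that $\beta_\rho(A)$ is concave in $\rho$~\cite{WY,PW}.

Every state satisfies
\begin{equation}
|\nu(A\otimes\bar B)|^2\le\beta_\rho(A)\,\beta_{\rho'}(B).
\label{CS}
\end{equation}
For a vector $C$ in a box, this is the Schwarz inequality in the singular-value bases of $C$. Concavity extends it to mixtures, and then we let $\Lambda$ grow.

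Let $\cN$ be the algebra generated by $1$, the $n_x$ and the $[K,n_x]$. Commuting $[K,n_y]$ once and twice with $n_x$ gives the two combinations $b_x^\dagger b_y\pm b_y^\dagger b_x$ on a bond. Commutators along paths then give $b^\dagger_xb_y$ for all $x,y$ in the same layer. So $\cN$ consists of all operators in $\cA$ that conserve the particle number of each layer.

\smallskip
\noindent\textbf{Lemma.} \emph{Let $\nu$ be a ground state of (\ref{RP}), with $U\ge u>0$.}

\emph{(i) $\nu(X\otimes\bar B)=\beta_\rho(X,B)$ for all $X\in\cA$, $B\in\cN$.}

\emph{(ii) If $B\in\cA$ satisfies $\nu(X\otimes\bar B)=0$ for all $X\in\cA$, then so does $NB$ for every $N\in\cN$.}
\smallskip

\emph{Step 1: densities.} By (\ref{CS}), the real matrix
\begin{align*}
M_{xy}={}&\beta_\rho(n_x,n_y)+\beta_{\rho'}(n_x,n_y)\\
&-\nu(n_x\otimes n_y)-\nu(n_y\otimes n_x)
\end{align*}
is positive semidefinite. The energy per site of $\nu$ exceeds that of $(\hat\rho+\hat\rho')/2$ by
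\begin{equation*}
\lim_\Lambda\frac1{2|\Lambda|}\sum_{x,y\in\Lambda}U_{xy}M_{xy}
\ge\lim_\Lambda\frac u{2|\Lambda|}\sum_{x\in\Lambda}M_{xx}.
\end{equation*}
Hence $\hat\rho$ and $\hat\rho'$ are ground states, and $M_{xx}=0$ for all $x$. The nonnegative function $\beta_\rho(X)+\beta_{\rho'}(n_x)-2\,{\rm Re}\,\nu(X\otimes n_x)$ therefore vanishes at $X=n_x$. Its derivative vanishes there too, so
\begin{equation}
\nu(X\otimes n_x)=\hat\rho(X\otimes n_x)\qquad(X\in\cA).
\label{dens}
\end{equation}

\emph{Step 2: dephasing.} Fix $x$, put $T=n_x/2$, and take $A=T$ in (\ref{var}). The function $\varphi_\rho$ is nonincreasing and at most $\rho(T^2)$. We show that
\begin{equation}
\gamma:=\rho(T^2)-\varphi_\rho(0^+)=0 .
\label{gamma}
\end{equation}
Consider the channel that applies each of the unitaries $T\pm i\sqrt{1-T^2}$ with probability $\epsilon/2$, and otherwise does nothing. Acting on $\rho$ at $x$ alone, it gives a state $\rho_1$. Acting at all periodic translates of $x$, it gives a periodic state $\rho_\epsilon$.

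As positive functionals, $\rho_1\ge(1-\epsilon)\rho+\epsilon\rho(T\cdot T)$. In particular $\varphi_{\rho_1}\ge(1-\epsilon)\varphi_\rho$. For a second bound put $\zeta=|\rho(TX)|$. Then
\begin{align*}
\rho_1(|T-X|^2)&\ge(1-\epsilon)[\rho(T^2)-2\zeta],\\
\rho_1(XX^\dagger)&\ge\epsilon\rho(TXX^\dagger T)\ge(1-\epsilon)\epsilon\zeta^2 .
\end{align*}
Minimizing over $\zeta$ gives $\varphi_{\rho_1}(v)\ge(1-\epsilon)[\rho(T^2)-v/\epsilon]$. Use this for $v<\epsilon\gamma$ and the first bound for larger $v$. Since $\varphi_\rho\le\rho(T^2)-\gamma$, Eq.~(\ref{var}) yields
\begin{equation}
\beta_{\rho_1}(T)\ge(1-\epsilon)\Big[\beta_\rho(T)+\frac4{3\pi}\gamma^{3/2}\sqrt\epsilon\Big].
\label{gain}
\end{equation}

The unitaries commute with all densities. By concavity, applied in each box, dephasing cannot lower $\beta$ on a linear combination of densities. Thus the matrix $\beta_{\rho_\epsilon}(n_y,n_{y'})-\beta_\rho(n_y,n_{y'})$ is positive semidefinite, and $\beta_{\rho_\epsilon}(T)\ge\beta_{\rho_1}(T)$. Passing from $\hat\rho$ to $\hat\rho_\epsilon$ therefore lowers the last term of (\ref{RP}) by at least $4u[\beta_{\rho_1}(T)-\beta_\rho(T)]$ per period cell. The terms containing $H_0$ change by $O(\epsilon)$. As $\hat\rho$ is a ground state, (\ref{gain}) forces $\gamma=0$.

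\emph{Step 3: moving a density to the other factor.} We claim that, for both $\omega=\hat\rho$ and $\omega=\nu$,
\begin{equation}
\inf_{Y\in\cA}\omega\big(|Y\otimes1-1\otimes T|^2\big)=0 .
\label{move}
\end{equation}
In the eigenbasis of $\rho_\Lambda$ set $Y_{ij}=T_{ij}\sqrt{r_i/r_j}$ if $r_j\ge vr_i>0$, and $Y_{ij}=0$ otherwise. By (\ref{phi}) and $|T_{ij}|=|T_{ji}|$,
\begin{align*}
\|Y\rho_\Lambda^{1/2}-\rho_\Lambda^{1/2}T\|_2^2
&=\sum_{r_j<vr_i}|T_{ij}|^2r_i\\
&\le2[\rho(T^2)-\varphi_\rho(v)].
\end{align*}
The left side equals $\rho(Y^\dagger Y)+\rho(T^2)-2\,{\rm Re}\,\beta_\Lambda(Y,T)$. Moreover $\beta_\Lambda(Y)\le v^{-1/2}$, and $\beta_\Lambda-\beta_\rho$ is a positive form on the box. Therefore
\begin{equation*}
|\beta_\Lambda(Y,T)-\beta_\rho(Y,T)|^2\le v^{-1/2}[\beta_\Lambda(T)-\beta_\rho(T)].
\end{equation*}
Let $\Lambda$ grow and then let $v\to0$. By (\ref{gamma}) this proves (\ref{move}) for $\hat\rho$.

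By (\ref{dens}), the expectation in (\ref{move}) for $\nu$ equals that for $\hat\rho$ plus $\rho'(T^2)-\rho(T^2)$. Positivity of $\nu$ gives $\rho'(T^2)\ge\rho(T^2)$, and the reflected state gives the reverse inequality. The two expectations thus agree for every $Y$.

\emph{Step 4: hopping.} Let $\chi$ be either $\nu-\hat\rho$ or $\nu$, and put
\begin{equation*}
\cC=\{B\in\cA:\ \chi(X\otimes\bar B)=0\text{ for all }X\in\cA\}.
\end{equation*}
By Step 3 and the Schwarz inequality, $\chi(X\otimes\overline{BT})$ is approximated arbitrarily well by $\chi(XY\otimes\bar B)$. Likewise $\chi(X\otimes\overline{TB})$ is approximated by $\chi(Y^\dagger X\otimes\bar B)$. So $\cC$ is stable under multiplication by densities on either side.

Let $B\in\cC$. Equation (\ref{stat}), for $\nu$ and $\hat\rho$, gives $\chi([H,X\otimes\bar B])=0$. By what was just shown, all terms of this commutator contribute zero except possibly $X\otimes\overline{[K,B]}$. Hence $[K,B]\in\cC$, and so
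\begin{equation*}
[K,n_x]B=[K,n_xB]-n_x[K,B]\in\cC .
\end{equation*}
Thus $\cN\cC\subset\cC$. For $\chi=\nu$ this is (ii). For $\chi=\nu-\hat\rho$ we have $1\in\cC$, which gives (i). $\square$

\textit{Antiferromagnetism within each layer ---}
Let $\nu$ be a pure phase. We may choose the spin frame of each layer freely, and the Lemma holds for every choice.

Say that $A\in\cA$ has charge ${\bf p}$ if it changes the number of spinless fermions in layer $s$ by $p_s$. If $B$ has charge ${\bf p}'$, then $A\otimes\bar B$ changes the physical particle numbers by ${\bf p}-{\bf p}'$, and the spins $S^z_s$ by $({\bf p}+{\bf p}')/2$. For $A$ of definite charge put $P=A\otimes\bar A$. Since $A^\dagger\tau_zA\in\cN$, the mean ergodic theorem, Lemma (i) and (\ref{erg}) give
\begin{equation*}
\beta_\rho(A)^2=|\hat\rho(P)|^2\le\Av_z\hat\rho(P^\dagger\tau_zP)=|\nu(P)|^2 .
\end{equation*}
The same holds for the reflected state, so
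\begin{equation}
\beta_\rho(A),\ \beta_{\rho'}(A)\le|\nu(A\otimes\bar A)| .
\label{key}
\end{equation}

Let $\cP$ be the algebra of physical local operators that conserve the particle number of each layer. It contains only integer spins. Fix a layer $s$ and the frames of the other layers. Let $\cP_s\subset\cP$ consist of the operators that commute with $S^z_{s'}$ for all $s'\ne s$. We shall use the following fact. In a multiplet of integer spin $j\ge|m|$, the vectors of weight $m$ for all possible axes span the multiplet, because their span is rotation invariant.

\emph{Case 1: $\nu({\bf S}_x)=0$ throughout layer $s$.} By (\ref{CS}) and (\ref{key}), $\nu(X\otimes\bar b_x)=0$ for all $X$ and all $x$ in the layer. After normal ordering, an operator whose only nonzero charge is $p_s=-1$ is a sum of terms $Nb_x$ with $N\in\cN$. By Lemma (ii), $\nu$ therefore vanishes on all operators in $\cP_s$ of weight $-1$. This holds for every axis in layer $s$, so $\nu$ vanishes on all multiplets with $j\ge1$. On $\cP_s$ it is invariant under all spin rotations of that layer.

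\emph{Case 2: $\nu({\bf S}_y)=m{\bf e}_s$ with $m>0$ for some $y$ in layer $s$.} Choose ${\bf e}_s$ as the $x$ axis, so that $\nu(S^\pm_y)=m$. Let $O\in\cP_s$ have weight $\pm l$, with $l\ge0$. Then
\begin{equation*}
O'=O\,\tau_{z_1}(S^\mp_y)\cdots\tau_{z_l}(S^\mp_y)
\end{equation*}
lies in $\cN\otimes\bar\cN$. Since $\beta_\rho$ is Hermitian, Lemma (i) gives $\nu(\theta O')=\nu(O')^*$. The map $\theta$ fixes all $S^\pm$. Average successively over the $z_j$ using (\ref{erg}), and divide by $m^l$:
\begin{equation}
\nu(\theta O)=\nu(O)^*\qquad(O\in\cP_s).
\label{mirror}
\end{equation}
Let $R_\alpha$ rotate layer $s$ about ${\bf e}_s$ by the angle $\alpha$. As $\theta$ is antilinear and fixes $S^x$, we have $\theta R_\alpha=R_{-\alpha}\theta$. The pure phase $\nu\circ R_\alpha$ has the same moment at $y$, so it also obeys (\ref{mirror}). Hence
\begin{equation*}
\nu(R_\alpha\theta O)=\nu(R_\alpha O)^*=\nu(\theta R_\alpha O)=\nu(R_{-\alpha}\theta O).
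\end{equation*}
Both $\theta$ and $R_\alpha$ map $\cP_s$ onto itself. So $\nu\circ R_{2\alpha}=\nu$ on $\cP_s$ for every $\alpha$.

As the frames of the other layers vary, the algebras $\cP_s$ span $\cP$. The invariance found in either case therefore holds on $\cP$.

Now quantize each layer along its ${\bf e}_s$, which is arbitrary in Case 1. Then $\nu(A\otimes\bar A)=0$ whenever $A$ has nonzero charge. Equations (\ref{CS}) and (\ref{key}) give
\begin{equation}
\nu(A\otimes\bar B)=0\quad\text{unless}\quad{\bf p}={\bf p}'=0 .
\label{select}
\end{equation}
This is invariance under the phase rotations and the axial spin rotations of all layers. In particular $\nu$ is determined by its restriction to $\cP$, so Case 1 gives the full U(2) invariance.

By (\ref{select}), $\nu({\bf S}_x)=\eta_xm_x{\bf e}_s$ with real $m_x$. In the frame of Case 2, Lemma (i) gives $m_xm_y=\Av_z\beta_\rho(b_x^\dagger\tau_zb_y)\ge0$ within a layer. We can thus choose the sign of ${\bf e}_s$ so that all $m_x\ge0$. Finally, $\nu(q_x)=0$ is (\ref{dens}) with $X=1$. This proves Theorem 1(a).

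\textit{Absence of interlayer superfluidity ---}
For part (b) it suffices, by dominated convergence, to consider a pure phase. Use the frames of (\ref{select}) and write $O=\sum_jA_j\otimes\bar B_j$, where the charges satisfy ${\bf p}_j\ne{\bf p}_j'$. The $(i,j)$ term of $\nu(O^\dagger\tau_zO)$ vanishes unless ${\bf p}_i={\bf p}_j$ and ${\bf p}'_i={\bf p}'_j$. In that case its squared modulus is at most
\begin{equation*}
\beta_\rho(A_i^\dagger\tau_zA_j)\,\beta_{\rho'}(B_i^\dagger\tau_zB_j).
\end{equation*}
Both factors are nonnegative and bounded. By Lemma (i) and (\ref{erg}), the first has mean $\nu(A_i\otimes\bar A_i)^*\nu(A_j\otimes\bar A_j)$, which is zero if ${\bf p}_j\neq0$. Otherwise ${\bf p}'_j\ne0$, and the second has mean zero by reflection. This proves (\ref{noLRO}).

For part (c), let $e_0$ be the minimal energy per cell. The half-filled ground-state energy is at most $e_0\mathcal V+o(\mathcal V)$. To see this, take a pure phase in the frames of (\ref{select}). The matrix $\rho_\Lambda^{1/2}$ commutes with the particle number of each layer, so it represents an exactly half-filled vector. Because $\beta_\Lambda\ge\beta_\rho$, its energy is at most that of $\hat\rho$, up to boundary terms.

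If (c) failed, there would be states on growing tori that obey (\ref{LRO}) and have energy at most $e_0\mathcal V+o(\mathcal V)$. Their translation averages have a limit point $\nu$, which is a ground state. Write the average in (\ref{LRO}) as an average of block averages, over translates of a fixed box $\Lambda$ of $|\Lambda|$ cells. The Schwarz inequality gives
\begin{equation*}
\delta\le|\Lambda|^{-2}\sum_{z,z'\in\Lambda}|\nu(O^\dagger\tau_{z-z'}O)|
\end{equation*}
for every $\Lambda$. This contradicts (b) and completes the proof of Theorem 1. $\square$

The choice $O=c_{i\sigma1}c_{j\sigma'2}$ excludes interlayer pairing of every spin structure, orbital symmetry and momentum when $g>w_+$. In particular, the paired state of Ref.~\cite{Liu} lies an extensive energy above the true ground state. Other choices exclude intralayer pairs, excitons and four-fermion condensates. Part (a) also excludes spiral order and spin-nematic order without a N\'eel moment. The pattern resembles the protection of vector symmetries found by Vafa and Witten~\cite{VW}, but no mass term is needed here to select the state.

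\textit{Coexistence at the threshold ---}
Theorem 1 is false if (\ref{pos}) is weakened to $U\ge0$. Take a contact attraction $W_{i-j}=w\delta_{ij}$, so that $u=g-w$. Put $\psi_{i\sigma1}=c_{i\sigma1}$ and $\psi_{i\sigma2}=\eta_ic^\dagger_{i\sigma2}$. The hopping keeps its form, and at $w=g$ the interaction becomes
\begin{equation*}
\frac g2\sum_i\Big(\sum_{\sigma,s}\psi^\dagger_{i\sigma s}\psi_{i\sigma s}-2\Big)^2 .
\end{equation*}
So $H$ has a U(4) symmetry.

Let each layer be a Lieb lattice (the vertices and edge midpoints of a square lattice) with $L^2$ cells, $L$ even. For $0\le w<g$ the matrix $U$ is positive definite, and Lieb's argument~\cite{Lieb,FL} applies. The lowest energy is attained with both layers half filled and $S^z_1=S^z_2=0$. The ground state in this sector is unique, because $\cN$ acts irreducibly at fixed particle numbers. At $w=0$ each layer has spin $S=L^2/2$~\cite{Lieb}, and by continuity this persists for $w<g$.

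Taking the highest-weight state and letting $w\to g$, we obtain a ground state with $S^z_1=S^z_2=S$. In it, the $4\times4$ matrix $\sum_i\langle\psi_i^\dagger\psi_i\rangle$ has traceless part $S\sigma^z\xi^z$, where $\sigma$ and $\xi$ are Pauli matrices for spin and layer. A U(4) rotation turns this into $S\sigma^z(\xi^z\cos\vartheta+\xi^x\sin\vartheta)$. The rotated vector is an exact ground state with mean density one in each layer, and
\begin{equation*}
\langle S^z_s\rangle=\frac{L^2}2\cos\vartheta,\quad
\Big\langle\sum_i\eta_ic_{i\uparrow2}c_{i\uparrow1}\Big\rangle=\frac{L^2}2\sin\vartheta .
\end{equation*}
For $0<\vartheta<\pi/2$, ferrimagnetic order and interlayer pair order coexist. On the square lattice the same rotation would turn a N\'eel state of the SU(4) model into a coexistence state. That N\'eel order has numerical support~\cite{Wang}, but we do not prove it.

\textit{Absence of gap nodes ---}
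We return to the dipolar bilayer (\ref{H}) and add a chemical potential $\mu$ common to both layers. Pairing may occur away from half filling or for $g\le w_+$. Define the $2\times2$ spin matrices $F_{\bf r}$ as the averages over $j$ of $\nu(c_{j+{\bf r},\sigma1}c_{j\sigma'2})$, and let
\begin{equation*}
F({\bf k})=\sum_{\bf r}e^{-i{\bf k}\cdot{\bf r}}F_{\bf r},\quad
\Delta({\bf k})=\sum_{\bf r}e^{-i{\bf k}\cdot{\bf r}}W_{\bf r}F_{\bf r}.
\end{equation*}
The anticommutation relations make $F_{\bf r}$ square summable. The function $\Delta$ is the usual gap function, evaluated in the exact state and without projection onto a band. Below, $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\smallskip
\noindent\textbf{Theorem 2.} \emph{For all real $g,\mu$ and all $d,\lambda>0$, every pure phase satisfies}
\begin{equation}
\Tr F({\bf k})^\dagger F({\bf k}')\ge0
\label{sign}
\end{equation}
\emph{for almost all ${\bf k},{\bf k}'$, and}
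\begin{equation}
w_-\|F_0\|_2\le\|\Delta({\bf k})\|_2\le w_+\|F_0\|_2
\label{nodeless}
\end{equation}
\emph{for all ${\bf k}$. If the on-site amplitude $F_0$ vanishes, there is no interlayer pair long-range order at any momentum.}
\smallskip

To prove this, let the two tensor factors be the two layers. Now $\cA$ is the algebra of one layer and $n_x=n_{x\uparrow}+n_{x\downarrow}$. The Hamiltonian has the form (\ref{RP}) with $U=W\ge w_->0$, while $g$ and $\mu$ enter only $H_0$. The proof of the Lemma is unchanged, since $0\le T\le1$ still holds. The algebra $\cN$ now contains all $E_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$.

For finitely supported $f$, put $P_{\sigma\sigma'}[f]=\sum_{x,y}f_xf_y^*c_{x\sigma1}c_{y\sigma'2}$. With $A=\sum_{x,y}f_x^*f'_yE_{xy}$, Lemma (i) gives
\begin{equation*}
\sum_{\sigma,\sigma'}\nu\big(P_{\sigma\sigma'}[f]^\dagger P_{\sigma\sigma'}[f']\big)=\nu(A\otimes\bar A)\ge0 .
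\end{equation*}
Translating $f'$ and using (\ref{erg}), we find
\begin{equation}
\Tr\,\nu(P[f])^\dagger\nu(P[f'])\ge0 .
\label{ff}
\end{equation}
Take for $f$ and $f'$ normalized plane waves on squares, and average over the positions of the two squares independently. The two matrices become Fej\'er means of $F$ at ${\bf k}$ and ${\bf k}'$. These converge in $L^2$ as the squares grow, which proves (\ref{sign}).

With integrals normalized over the Brillouin zone,
\begin{equation*}
\|\Delta({\bf k})\|_2^2=\int_{{\bf q},{\bf q}'}\!\hat W({\bf k}-{\bf q})\hat W({\bf k}-{\bf q}')\Tr F({\bf q})^\dagger F({\bf q}').
\end{equation*}
Since $\int_{\bf q}F({\bf q})=F_0$, Eqs.~(\ref{W}) and (\ref{sign}) give (\ref{nodeless}).

Finally, suppose that $F_0=0$. Equation (\ref{ff}) with $f,f'$ supported on single sites shows that every on-site amplitude vanishes. Hence $\Av_z\beta_\rho(E_{x,x+z})=0$. The spin-summed correlation of $c_{x\sigma1}c_{y\sigma'2}$ with its translate by $z$ equals $\beta_\rho(E_{x,x+z},E_{y,y+z})$. By the Schwarz inequality its modulus has mean zero. $\square$

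An interlayer pair condensate therefore has a gap function that vanishes nowhere. If its spin structure is independent of ${\bf k}$, then (\ref{sign}) says that its orbital wave function has a constant phase. This excludes $p$-wave, $d$-wave and sign-changing $s$-wave pairing between the layers.

\textit{Conclusion ---}
For $g>w_+$ the half-filled dipolar bilayer has no condensate of any local particle cluster, at any hopping strength. Collinear N\'eel order is its only possible breaking of spin or particle-number symmetry. An interlayer pair superfluid requires doping or $g\le w_+$, and its gap function is then nodeless. Theorem 1 applies equally to repulsively coupled bilayers, to multilayers, and to the square-lattice extended Hubbard model with nearest-neighbor coupling $|V|<g/4$. We have not proved that the N\'eel moment is nonzero, or that the dipolar model pairs just below $g=w_+$, and the argument gives no decay rate. Unlike Ref.~\cite{F1}, it is limited to periodic lattices and local order parameters.

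\end{document}
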